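\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cg}{\langle}
\newcommand{\cd}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Maximal instability in Vlasov--Poisson]{Maximal instability of homogeneous profiles in the Vlasov--Poisson equation}
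\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Vlasov--Poisson equation is known to be nonlinearly unstable around velocity measures that satisfy the Penrose instability condition, the initial perturbation being measured through its macroscopic observables. We show that in dimension $d\ge2$ this condition is unnecessary and that the instability is as large as it can be. Smooth solutions issued from arbitrarily small perturbations of any profile come arbitrarily close to any probability measure on phase space. If the perturbation may not add energy, the largest electric energy that can be approached is exactly the thermal energy of the profile, and the only stable profiles are the Dirac masses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how far a solution of the Vlasov--Poisson equation can travel when it starts near a homogeneous equilibrium, which may be an arbitrary measure in the velocity variable.

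\subsection{The model}
Let $\T=\R/2\pi\Z$, with normalized Lebesgue measure. The distribution $f(t,x,v)$ of electrons in a fixed neutralizing background solves, on $\T^d\times\R^d$,
\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\quad E=-\nabla U,\quad -\Delta U=\rho-1,\quad \rho=\int f\,dv,
\end{equation}
with $\int U\,dx=0$. The momentum $\iint vf$ and (twice) the energy,
\[
\cE(f):=\iint|v|^2f\,dx\,dv+\|E\|_{L^2}^2,
\]
are conserved.

\subsection{Homogeneous equilibria and linear instability}
Every probability measure $\mu$ on $\R^d$ defines a stationary solution. The linearized equation has a growing mode exactly when
\begin{equation}\label{Penrose}
\int\frac{d\mu(v)}{(\lambda+in\cdot v)^2}=-1\quad\text{for some }n\in\Z^d\setminus\{0\},\ \Re\lambda>0.
\end{equation}
This is the Penrose instability condition \cite{Pen}. It holds for suitable two-stream profiles and fails for Maxwellians.

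\subsection{Earlier nonlinear results}
\subsubsection*{Under the Penrose condition}
For smooth profiles, Lyapunov instability was derived from \eqref{Penrose} by Guo and Strauss \cite{GS}, Han-Kwan and Hauray \cite{HKH}, and Han-Kwan and Nguyen \cite{HKN}. Baradat \cite{Bar} treated measures, working with the macroscopic observables $\cg f,\varphi\cd(x)=\int\varphi(v)f(x,dv)$. His Theorem 2.1 says that if \eqref{Penrose} holds, then for $\varphi_1,\dots,\varphi_N\in C_c^\infty$, $s\in\N$ and $\alpha\in(0,1]$ there are solutions $f^k$ and times $T_k$, logarithmic in the size of the perturbation, such that
\begin{equation}\label{ratio}
\frac{\|U_k\|_{L^1([0,T_k]\times\T^d)}}{\sum_i\|\cg f_0^k,\varphi_i\cd-\cg\mu,\varphi_i\cd\|_{W^{s,\infty}}^\alpha}\longrightarrow+\infty .
\end{equation}
In his construction the numerator tends to zero. True Lyapunov instability around measures satisfying \eqref{Penrose}, again in logarithmic time, was recently obtained by Baradat, Ertzbischoff and Han-Kwan \cite{BEH}.

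\subsubsection*{Without it}
Caglioti and Maffei \cite{CM} observed that reversing time in a Landau damped solution gives an instability in the weak topology. Mouhot and Villani \cite{MV} showed that an analytic neighbourhood of a stable analytic profile is filled with orbits that are homoclinic or heteroclinic in that topology. These results concern very regular profiles and small excursions.

\section{New results: arbitrary profiles and arbitrary targets}

From now on $d\ge2$. We write $\cP$ for probability measures, $\cP_2$ for those with a finite second moment, and $W_2$ for the quadratic Wasserstein distance.

\subsection{Perturbations of a measure}
We measure the initial data as in \eqref{ratio}, for all test functions and all $s$ at once.

\begin{Def}
A \emph{perturbation} of $\mu\in\cP(\R^d)$ is a sequence $(f^k)$ of smooth solutions of \eqref{VP}, defined on intervals $[0,T_k]$, whose data $f_0^k$ are probability densities of Schwartz class with $\cg f_0^k,1\cd\equiv1$ and
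\begin{equation}\label{obs}
\|\cg f_0^k,\varphi\cd-\cg\mu,\varphi\cd\|_{W^{s,\infty}(\T^d)}\longrightarrow0
\end{equation}
for all $s\in\N$ and $\varphi\in C^1_b(\R^d)$. It is \emph{energy preserving} if $\mu\in\cP_2$ and \eqref{obs} holds for all $\varphi\in C^1$ with $|\nabla\varphi|\le C(1+|v|)$, in particular for $\varphi=|v|^2$.
\end{Def}

\subsection{Statements}
In the topology of \cite{Bar}, every conceivable limit occurs.

\begin{Thm}\label{ThmA}
For every $\mu\in\cP(\R^d)$ and every $g\in\cP(\T^d\times\R^d)$, there is a perturbation of $\mu$ such that $f^k(T_k)\to g$ narrowly.
\end{Thm}

Bounded observables do not see the energy carried by a vanishing fraction of the particles, which is why Dirac masses are allowed here. The next theorem gives the exact size of the instability when this source of energy is forbidden.

\begin{Thm}\label{ThmB}
Let $\mu\in\cP_2(\R^d)$ have mean $\bar v$ and variance $\sigma^2=\int|v-\bar v|^2d\mu$. In this statement all perturbations of $\mu$ are energy preserving.
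\begin{enumerate}
\item[(a)] Every perturbation satisfies $\limsup_k\sup_t\|\nabla U_k(t)\|_{L^2}\le\sigma$, and there is one such that
\[
\|\nabla U_k(T_k)\|_{L^2}\longrightarrow\sigma .
\]
\item[(b)] There is a perturbation such that $\|U_k\|_{L^1([T_k-1,T_k]\times\T^d)}\ge c\min(\sigma^2,1)$ for all $k$, where $c>0$ depends only on $d$.
\item[(c)] Let $\nu\in\cP_2(\R^d)$. There is a perturbation with $W_2(f^k(T_k),dx\otimes\nu)\to0$ and $\|\nabla U_k(T_k)\|_{L^2}\to0$ if and only if $\nu$ has mean $\bar v$ and variance $\sigma^2$.
\end{enumerate}
In particular, $\mu$ is Lyapunov stable under such perturbations if and only if it is a Dirac mass.
\end{Thm}

\begin{Cor}\label{CorC}
Every $\mu\in\cP(\R^d)$ has a perturbation with $\|U_k\|_{L^1([0,T_k]\times\T^d)}\ge c$ for all $k$. Thus \eqref{ratio} holds without \eqref{Penrose}, with a numerator bounded below by a dimensional constant.
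\end{Cor}

\begin{Rem}
Let us say what is not proved. We have no upper bound on $T_k$, so we do not recover the logarithmic times of \cite{Bar,BEH} under \eqref{Penrose}. The method needs $d\ge2$. It also needs a well-posed Cauchy problem, so it does not apply to the kinetic Euler and Vlasov--Benney equations treated in \cite{Bar}. We do not know whether (c) extends to all inhomogeneous targets with the right momentum and energy. Finally, our data oscillate in $v$. This is unavoidable, since Maxwellians are stable in relative entropy.
\end{Rem}

\section{Ideas of the proof}

Equation \eqref{VP} is invariant under $(t,x)\mapsto(-t,-x)$, so we go from the target to $\mu$. Let $\cO$ be the forward orbit of a weak neighbourhood of the target. It is open, so at any time we may modify the solution by a weakly small amount, however large the modification is in $L^1$. We look in $\cO$ for \emph{quiet} states, whose field vanishes at all later times. The observables of a smooth quiet state converge in $C^\infty$ to those of its spatial mean. There are two things to prove.

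\subsubsection*{The means of quiet states fill the energy levels}
A small one-dimensional Landau damped solution acts on the particles as a kick, which we call a pulse. If the pulse takes place far enough in the future, a weakly small modification of the present state decides which particle gets which kick. By repeating one pulse many times we can change at will the correlation between one velocity component and the others. Changing the direction and using the central limit theorem, we reach the whole energy level.

The difficulty is that the oscillations left by earlier pulses would produce echoes, and cannot be discarded without leaving $\cO$. Only those parallel to the next pulse matter, and we scatter them away with a much smaller oblique pulse. Chaining homoclinic excursions is the idea behind Arnold diffusion \cite{Arn}, and the last step is modelled on Tanaka's treatment of Kac's model \cite{Tan}.

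\subsubsection*{Quiet states can be reached from near any target}
We approximate the target by many tiny blobs. Their electric energy is huge but invisible in the narrow topology. They explode and form a hot, weakly coupled plasma, and a small additional population, found by a fixed point argument, makes it exactly quiet. Radial concentrating solutions were used in \cite{BCP} to produce large fields in $\R^3$, and our estimates on expanding clouds are in the spirit of \cite{BD}.

\subsubsection*{Outline}
Section \ref{sec:states} sets up the framework and Section \ref{sec:pulses} builds the pulses. Sections \ref{sec:level} and \ref{sec:expl} prove the two facts above, and Section \ref{sec:cons} deduces the theorems.

\section{States and invariant open sets}\label{sec:states}

Let $p=2d+6$, $\cg\cdot\cd=(1+|\cdot|^2)^{1/2}$ and $w=\cg\cdot\cd^{-p}$, on $\R$ or on $\R^d$. A \emph{state} is a probability density $f$ on $\T^d\times\R^d$ with $f\le Cw(v)$. We write $f_j\rightharpoonup f$ for weak convergence of states with a common constant $C$. This implies convergence in $W_2$ and uniform convergence of the fields. We set $L^1_2=L^1(\cg v\cd^2dv)$ and
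\[
\bar f=\int f\,dx,\qquad \hat f(k,\eta)=\iint e^{-ik\cdot x-i\eta\cdot v}f,\qquad \tau_t(x,v)=(x+tv,v),
\]
and call $\bar f$ the \emph{mean} of $f$. Free transport is $\tau_tf:=f\circ\tau_{-t}$, and $\widehat{\tau_tf}(k,\eta)=\hat f(k,\eta+tk)$.

A \emph{solution} is a weakly continuous distributional solution with $f(t)\le Cw$ locally uniformly in time. We use the classical Cauchy theory for bounded densities. One has $\|E\|_\infty\le C\|\rho\|_\infty$, and $f(0)\le C_0w$ implies
\begin{equation}\label{apriori}
f(t)\le C_0\Big(1+\Big|\int_0^t\|E\|_\infty\Big|\Big)^pw .
\end{equation}
Hence every state launches a local solution, which continues as long as $\int\|E\|_\infty$ is finite. It is transported by the characteristics, conserves momentum and energy, and is smooth for Schwartz data. Solutions with bounded density are unique, by Loeper's theorem \cite{Loe} (see \cite{IJ} for the torus).

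\begin{Lem}\label{continuity}
Let $f$ be a solution on a compact interval $I\ni0$, and let $f_j(0)\rightharpoonup f(0)$. For large $j$ the solution $f_j$ exists on $I$. Moreover $f_j(t)\rightharpoonup f(t)$ for $t\in I$, and $E_j\to E$ uniformly.
\end{Lem}

\begin{proof}
Take $I=[0,T]$ and $A=1+\int_0^T\|E\|_\infty$. Let $T_j\le T$ be the largest time with $\int_0^{T_j}\|E_j\|_\infty\le A$. On $[0,T_j]$ we have $f_j\le Cw$ by \eqref{apriori}. So $E_j$ is bounded in $C^{1/2}_x$, and $\partial_tE_j$ is bounded in $L^2_x$ by the continuity equation. Thus $(E_j)$ is equicontinuous, and every limit point of $(f_j)$ is a solution with datum $f(0)$. By uniqueness, $\sup_{t\le T_j}\|E_j-E\|_\infty\to0$. This forces $T_j=T$ for large $j$, and the lemma follows.
\end{proof}

\begin{Def}
A state $f$ is \emph{quiet} if $\hat f(k,tk)=0$ for all $k\ne0$ and $t\ge0$, that is, if $\tau_tf$ solves \eqref{VP} with $E=0$ for $t\ge0$. It is \emph{eventually quiet} if its forward solution reaches a quiet state.

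A set $\cO$ of states is \emph{open} if $f_j\rightharpoonup f\in\cO$ implies $f_j\in\cO$ for large $j$. It is \emph{invariant} if $f(0)\in\cO$ implies $f(t)\in\cO$ for every solution on $[0,t]$.
\end{Def}

By Lemma \ref{continuity}, used backward in time, the forward orbit of an open set is open and invariant. Until the end of Section \ref{sec:level}, $\cO$ is a fixed open invariant set. If $f\in\cO$, then $\cO$ contains all states $f'$ with $|f'-f|\le\eps w$, for $\eps$ small.

We call a function \emph{regular} if its Fourier transform is smooth and compactly supported. We call a function $r$ on $\R$ \emph{tempered} if $r\asymp w$ and $|r'|\le Cw$. For $n\in\Z^d\setminus\{0\}$, let $\pi_n$ be the push-forward by $v\mapsto n\cdot v$. Given a basis $n_1=n,n_2,\dots,n_d$ of $\R^d$, we put
\begin{equation}\label{lift}
W(v)=\prod_{i\ge1}w(n_i\cdot v),\qquad Lr(v)=c\,r(n\cdot v)\prod_{i\ge2}w(n_i\cdot v),
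\end{equation}
with $c$ such that $\pi_nLr=r$. Note that $w^d/C\le W\le Cw$.

\begin{Lem}\label{regularization}
Let $f\in\cO$ be quiet.
\begin{enumerate}
\item[(a)] $\bar f$ is a limit in $L^1_2$ of means of regular quiet elements of $\cO$.
\item[(b)] Assume that $f$ only has spatial modes $|k|\le K$ and that $m=\pi_n\bar f$ is tempered. Then $\bar f$ is a limit in $L^1_2$ of means of quiet elements $g+Lr$ of $\cO$, where $g\ge0$ is regular with modes $|k|\le K$, $r$ is tempered, and $\pi_n\bar g+r=m$.
\end{enumerate}
\end{Lem}

\begin{proof}
Convolutions preserve quietness. Using a Fej\'er kernel in $x$, we may assume in (a) too that $f$ has finitely many modes. Put $g^\sharp=g/\iint g$ in case (a), and $g^\sharp=g+L(m-\pi_n\bar g)$ in case (b).

Let $\phi$ be a Schwartz probability density on $\R^d$ with $\supp\hat\phi\subset B_1$, let $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$, and let $g_1=(1-\sqrt\delta)f*_v\phi_\delta$. In case (b), $\pi_n\bar g_1=(1-\sqrt\delta)(1+O(\delta))m$, so $m-\pi_n\bar g_1\ge\sqrt\delta\,m/2$ for small $\delta$. In both cases $g_1^\sharp$ is a quiet state, $g_1^\sharp\rightharpoonup f$ as $\delta\to0$, and the means converge in $L^1_2$. Fix $\delta$ small and $t=2+1/\delta$. Then $\tau_tg_1^\sharp\in\cO$.

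Let $\zeta$ be a Schwartz function with $0\le\zeta\le\zeta(0)=1$ and $\supp\hat\zeta\subset B_1$. For $\delta'\le1$, the function $g=\zeta(\delta'v)\,\tau_tg_1$ is regular, and $\hat g$ is supported in $\{|\eta+tk|\le t-1\}$. Also $\bar g\le\bar g_1$. So $g^\sharp$ is a quiet state of the required form. As $\delta'\to0$, $g^\sharp\rightharpoonup\tau_tg_1^\sharp$ and the means converge in $L^1_2$.
\end{proof}

\section{One-dimensional pulses}\label{sec:pulses}

On $\T\times\R$, consider
\begin{equation}\label{VP1}
\partial_tF+u\,\partial_yF+\sE\,\partial_uF=0,\qquad\partial_y\sE=\kappa(\rho-1),\qquad\int\sE\,dy=0 .
\end{equation}
We have $\sE=\kappa\,\mathsf k*\rho$ with $\mathsf k(y)=\pi-y$ on $(0,2\pi)$, so solutions are global. Displacements in $y$ are always measured in $\R$. Let $\iota(y,u)=(-y,u)$.

\begin{Def}
A \emph{pulse} consists of a measure-preserving diffeomorphism $S(y,u)=(y+b(y,u),u+a(y,u))$ of $\T\times\R$ and of probability densities $F_-$ and $F_+=S_\#F_-$, with the following properties.
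\begin{enumerate}
\item[(P1)] The functions $a,b$ are real analytic, bounded, with bounded gradients. Moreover $F_\pm\asymp w$ and $|\nabla F_\pm|\le Cw$.
\item[(P2)] $S^{-1}=\iota S\iota$ and $F_+=F_-\circ\iota$. In particular $\bar F_-=\bar F_+=:m$.
\item[(P3)] For all large $T$ there is a solution $F^T$ of \eqref{VP1} with $\kappa=1$ such that $F^T(T)$ is quiet and the following holds. Let $\Phi^T$ be its characteristic flow from time $-T$ to time $T$, and set $F^T_\pm=\tau_{\mp T}F^T(\pm T)$ and $S^T=\tau_{-T}\Phi^T\tau_{-T}$. Then $\bar F^T_+=m$ and, as $T\to\infty$,
\[
\|F^T_\pm/F_\pm-1\|_\infty\to0,\qquad T\|S^T-S\|_\infty\to0 .
\]
\end{enumerate}
\end{Def}

A probability density $m_0$ on $\R$ is \emph{admissible} if $m_0=g+cw$ with $c>0$ and $g\ge0$ regular. It is then tempered, holomorphic for $|\Im u|<1$, and $O(w(\Re u))$ on smaller strips.

\begin{Prop}\label{pulse}
Let $m_0$ be admissible and $R,\eps>0$. There is a pulse such that $|a|\le\eps$, $|F_\pm/m_0-1|\le\eps$, and $a(\cdot,u)$ is nonconstant for each $u\in[-R,R]$.
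\end{Prop}

We use the following case of the Landau damping theorem of Mouhot and Villani \cite{MV}, in the form of \cite[Theorem 1]{BMM}. Let
\[
\|h\|_\lambda^2=\sum_{j=0,1}\sum_k\int|\widehat{u^jh}(k,\eta)|^2e^{2\lambda(|k|+|\eta|)}d\eta .
\]

\begin{Thm}[\cite{MV,BMM}]\label{Landau}
Let $m_0$ be a probability density with $\|m_0\|_{4/5}<\infty$, and let $\kappa>0$ be small enough. There are $\delta_0,C>0$ such that if $\iint h=0$ and $\|h\|_{2/3}\le\delta_0$, the solution of \eqref{VP1} with datum $m_0+h$ satisfies
\[
|\hat\rho(t,k)|\le C\|h\|_{2/3}\,e^{-|k|(1+|t|)/2},\qquad k\ne0,\ t\in\R .
\]
\end{Thm}

The smallness of $\kappa$ ensures the stability condition (L) of \cite{BMM} with $\bar\lambda=3/4$, since the function that must stay away from $1$ is bounded by $C\kappa\int_0^\infty te^{3t/4}|\hat m_0(t)|dt$.

\begin{proof}[Proof of Proposition \ref{pulse}]
If $F$ solves \eqref{VP1} with $\kappa=N^{-2}$, $N\in\N$, then $F(Nt,Ny,u)$ solves it with $\kappa=1$. This rescaling preserves all the required properties. So we may fix $\kappa$ as small as we like. Let $F$ be the solution with datum $m_0(u)(1+\delta\cos y)$, where $\delta$ is chosen small after $\kappa$.

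\underline{Step one:} the scattering map. By Theorem \ref{Landau}, $\sE(t)$ is holomorphic and $O(\delta e^{-|t|/4})$ for $|\Im y|\le(1+|t|)/4$. Composed with $\tau_{-t}$, the characteristics solve
\[
\dot Z=\sE(t,Z_1+tZ_2)\,(-t,1).
\]
This vector field is holomorphic and $O(\delta e^{-|t|/5})$ for $|\Im Z_1|,|\Im Z_2|\le1/4$. Hence its flow between any two times of $[-\infty,+\infty]$ is holomorphic and $O(\delta)$-close to the identity for $|\Im y|,|\Im u|\le1/5$.

Let $S$ be the flow from $-\infty$ to $+\infty$, and let $F_\pm$ be the image of $F(0)$ under the flow from $0$ to $\pm\infty$. Then $F_\pm$ is holomorphic and $O(w(\Re u))$ in this strip, and on the real domain $F(t)$ and $F_\pm$ equal $(1+O(\delta))m_0$. Cauchy's estimates give (P1). By uniqueness $F(-t,-y,u)=F(t,y,u)$, which gives (P2).

\underline{Step two:} the kick is not constant. We have $a(y,u)=\int_\R\sE(t,y+tu)dt+O(\delta^2)$. With $r(t)=\hat\rho(t,1)/\delta$, the first Fourier coefficient of $a(\cdot,u)$ is therefore
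\begin{equation}\label{firstcoef}
-i\kappa\delta\int_\R r(t)e^{itu}dt+O(\delta^2).
\end{equation}
Duhamel's formula and $\|F(t)-m_0\|_{L^1}=O(\delta)$ give
\[
r(t)=\tfrac12\hat m_0(t)-\kappa\int_0^t(t-t')\hat m_0(t-t')r(t')dt'+O(\delta|t|).
\]
Let $A=\int|t\hat m_0(t)|dt$ and assume $\kappa A\le1/2$. Using Young's inequality for $|t|\le\delta^{-1/4}$ and exponential decay elsewhere, we get
\[
\limsup_{\delta\to0}\|r-\tfrac12\hat m_0\|_{L^1}\le\kappa A\|\hat m_0\|_{L^1}.
\]
Now $\int\frac12\hat m_0(t)e^{itu}dt=\pi m_0(u)$. So if $\kappa A\|\hat m_0\|_{L^1}<\min_{[-R,R]}m_0$ and $\delta$ is small, \eqref{firstcoef} does not vanish on $[-R,R]$.

\underline{Step three:} switching off the field. Let $\phi$ be a real even Schwartz function with $\hat\phi=1$ on $[-\frac12,\frac12]$ and $\supp\hat\phi\subset[-1,1]$. Set
\[
F_+^T=m+(F_+-m)*_uT\phi(T\cdot).
\]
By (P1), $|F_+^T-F_+|\le Cw/T$, and by holomorphy $|F_+^T-F_+|\le Ce^{-T/10}$. Thus for large $T$, $F^T_+$ is a state with mean $m$, and $\tau_TF_+^T$ is quiet. Let $F^T$ be the solution equal to $\tau_TF_+^T$ at time $T$. The geometric mean of the two bounds gives
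\[
e_T:=\|F^T(T)-F(T)\|_{L^1}\le Ce^{-T/20}.
\]

We compare $F^T$ and $F$ as in \cite{Hau}. Let $\Delta(t)$ be the supremum of the distance at time $t$ between the positions of characteristics of $F^T$ and $F$ that have the same data at time $T$. We have
\[
|\mathsf k(y+h)-\mathsf k(y)|\le|h|+2\pi\mathbf 1_{\{\dist(y,0)\le|h|\}},
\]
and the density of $F$ is at most $2$. Hence $\|\sE^T-\sE\|_\infty\le\kappa(\pi e_T+5\Delta)$ and $\|\partial_y\sE\|_\infty\le\kappa$. It follows that
\[
\Delta(t)\le6\kappa\int_t^T(t'-t)(\Delta(t')+e_T)dt',\qquad\text{so}\qquad\Delta(t)+e_T\le e_Te^{\sqrt{6\kappa}(T-t)} .
\]
If $2\sqrt{6\kappa}\le1/40$, the positions and the fields, and hence the velocities, differ by $O(Te^{-T/40})$ on $[-T,T]$. So $(S^T)^{-1}-S^{-1}$ is exponentially small. The same is true of $S^T-S$, because $S$ is Lipschitz. Finally $F^T_-=F_+^T\circ S^T$, so $F^T_-/F_-\to1$ uniformly.
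\end{proof}

\section{Moving along an energy level}\label{sec:level}

Let $\cR$ be the set of means of quiet elements of $\cO$. We assume that it is nonempty and set $D(\nu)=\inf_{\nu'\in\cR}W_2(\nu,\nu')$. The goal of this section is the following result.

\begin{Thm}\label{level}
For $\nu\in\cP_2(\R^d)$, $D(\nu)$ depends only on $\int v\,d\nu$ and $\int|v|^2d\nu$.
\end{Thm}

\subsection{Lifting a pulse}
Fix a primitive vector $n\in\Z^d$. Let $n^*=n/|n|^2$, let $\perp$ denote the orthogonal projection on $n^\perp$, and put
\[
y=n\cdot x\in\T,\qquad u=n\cdot v,\qquad z=v^\perp,
\]
with $dz$ normalized so that $dv=du\,dz$. Let $\Pi_n$ be the push-forward by $(x,v)\mapsto(y,u)$. A measure-preserving map $(y,u)\mapsto(y+b,u+a)$ lifts to the measure-preserving map $(x,v)\mapsto(x+bn^*,v+an^*)$, which we denote by the same letter.

An integrable function $h$ is \emph{$T$-invisible} if
\begin{equation}\label{invisible}
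\iint h\,e^{-ik\cdot(x+tv)}\vartheta(y,u)\,dx\,dv=0
\end{equation}
for all $k\notin\Z n$, $t\ge-T$ and all bounded Borel functions $\vartheta$. It suffices to test characters $\vartheta$, so this means that $\hat h(k,\eta)=0$ whenever $k\notin\Z n$ and $\eta^\perp=tk^\perp$ with $t\ge-T$. The $T$-invisible functions form a vector space that contains the functions of $v$ alone. It is stable under multiplication by bounded functions of $(y,u)$, under lifted maps, and under deletion of spatial Fourier modes.

\begin{Lem}\label{transfer}
Consider a pulse. If $h$ is a $T$-invisible state with $\Pi_nh=F_-^T$ and $\tau_{-T}h\in\cO$, then $\tau_TS^T_\#h$ is a quiet element of $\cO$.
\end{Lem}

\begin{proof}
Starting at time $-T$, transport $\tau_{-T}h$ with the field $n^*\sE^T(t,n\cdot x)$. The particle issued from $\tau_{-T}(x,v)$ has a position of the form $x+tv+\vartheta_t(y,u)n^*$ at time $t$. By \eqref{invisible}, the density has no mode outside $\Z n$. Its modes in $\Z n$ are those of $F^T(t)$. So we have a solution of \eqref{VP}, and its field vanishes for $t\ge T$.
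\end{proof}

\subsection{Removing the oscillations in one direction}
A state is \emph{clean} if it has no spatial mode in $\Z n\setminus\{0\}$.

\begin{Lem}\label{cleaning}
Let $f\in\cO$ be quiet, with $m=\pi_n\bar f$ tempered. Then $\bar f$ is a limit in $L^1_2$ of means of clean quiet states $f'\in\cO$ with $\pi_n\bar f'=m$.
\end{Lem}

\begin{proof}
\underline{Step one:} preparation. Using a Fej\'er kernel, we may assume that $f=\sum_{|k|\le K}f_k(v)e^{ik\cdot x}$ with $K\ge|n|$. Choose a primitive $n'$ that is neither parallel nor orthogonal to any $k\in\Z^d$ with $0<|k|\le K$. Define $W$ and $L$ by \eqref{lift} with $n_2=n'$.

By Lemma \ref{regularization}(b), we may assume that $f=g+Lr$. Then $f\asymp W$, $|\nabla f_0|\le CW$, the $f_k$ with $k\neq0$ are regular, and $\Pi_{n'}f$ is a homogeneous admissible density $m_0$. In this proof, lifts and invisibility refer to $n'$, with variables $(y',u')$. Replacing $f$ by $\tau_tf$ with $t$ large, we may assume that $f$ is $0$-invisible. Below, $C$ does not depend on $\eps$ or $T$.

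\underline{Step two:} an oblique pulse. Given a small $\eps>0$, choose $R$ such that
\[
|f_k(v+\alpha n'^*)|\le\eps W(v)\qquad\text{for }k\ne0,\ |\alpha|\le1,\ |u'|\ge R .
\]
Take the pulse given by Proposition \ref{pulse} for $(m_0,R,\eps)$, and set
\[
h=\frac{F_-^T}{m_0}\,\tau_Tf,\qquad o=S^T_\#h .
\]
These states are $T$-invisible, $\Pi_{n'}h=F^T_-$, and $|\tau_{-T}h-f|\le C\eps W$ for large $T$. Write $(S^T)^{-1}=(y'+\beta^T,u'+\alpha^T)$ and $G^T=(F^T_-/m_0)\circ(S^T)^{-1}=1+O(\eps)$. Then
\[
o=G^T\sum_kf_k(v+\alpha^Tn'^*)\,e^{ik\cdot(x-Tv)}\,e^{i(k\cdot n'^*)(\beta^T-T\alpha^T)} .
\]
The $k$-th term has its modes in $k+\Z n'$. So only $k=0$ contributes to $\bar o$, and
\begin{equation}\label{meano}
|\bar o-\bar f|\le C\eps W .
\end{equation}

Let $c$ be the part of $o$ with modes in $\Z n\setminus\{0\}$. Each $k\ne0$ contributes at most one mode $k+jn'$ to $c$, and $k=0$ contributes none. The corresponding coefficient has modulus
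\[
\Big|\int_\T G^Tf_k(v+\alpha^Tn'^*)\,e^{i(k\cdot n'^*)\beta^T-ijy'}\,e^{-iT(k\cdot n'^*)\alpha^T}dy'\Big| .
\]
For $|u'|\ge R$, this is at most $C\eps W$. We claim that for $|u'|\le R$ it is $o(1)W$, uniformly as $T\to\infty$. By (P3) we may replace $G^T,\alpha^T,\beta^T$ by their limits $G,\alpha,\beta$. The amplitudes, divided by $W(v)$, are then bounded in $C^1(\T)$. By (P2), $\alpha(y',u')=a(-y',u')$, so for $|u'_0|\le R$ the analytic function $\partial_{y'}\alpha(\cdot,u_0')$ has finitely many zeros. Outside any neighbourhood of them, $\partial_{y'}\alpha(\cdot,u')$ is bounded away from $0$ for $u'$ near $u_0'$. Since $k\cdot n'^*\ne0$, integration by parts and the compactness of $[-R,R]$ prove the claim. Hence $|c|\le C\eps W$ for large $T$.

\underline{Step three:} exact correction. Let $e=c+L(\pi_n\bar o-m)$. By \eqref{meano}, $|e|\le C\eps W$. The function $e$ is $T$-invisible. Also $\Pi_{n'}e=0$, because $c$ has no mode in $\Z n'$ and $\pi_n\bar o-m$ has integral zero. Therefore $\tilde h=h-e\circ S^T$ is $T$-invisible, $\Pi_{n'}\tilde h=F_-^T$, and $|\tau_{-T}\tilde h-f|\le C\eps W$.

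For small $\eps$, $\tau_{-T}\tilde h$ is thus nonnegative and belongs to $\cO$. By Lemma \ref{transfer}, $f'=\tau_T(o-e)$ is a quiet element of $\cO$. It is clean, $\pi_n\bar f'=m$, and $|\bar f'-\bar f|\le C\eps W$.
\end{proof}

\subsection{Choosing which particle gets which kick}
Fix a pulse, with mean $m$. Let $\cR_m=\{\nu\in\cR:\pi_n\nu=m\}$, and let $D_m$ be the distance to $\cR_m$ for the norm
\[
\|\nu\|_*=\int\cg z\cd^2|\nu|\,dv .
\]
Let $\nu$ be a probability density with $\pi_n\nu=m$ and $\|\nu\|_*<\infty$. A \emph{routing} of $\nu$ is a density $\Gamma(y,v)=\chi(y,v)\nu(v)$ on $\T\times\R^d$, where $\chi\ge0$ is bounded, $\int\chi\,dy=1$ and $\int\Gamma\,dz=F_-$. Its \emph{outcome} $\Gamma_+$ is the law of $v+a(y,u)n^*$ under $\Gamma$. Note that $\pi_n\Gamma_+=m$.

\begin{Lem}\label{step}
For every routing $\Gamma$ of $\nu$, $D_m(\Gamma_+)\le D_m(\nu)$.
\end{Lem}

\begin{proof}
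Suppose first that $\nu=\bar f$, with $f\in\cO$ clean and quiet. Let $J$ be the convolution in $z$ with a nonnegative Schwartz approximation of the identity whose Fourier transform is supported in $B_{1/\delta}$. For small $\delta$, $Jf$ is a quiet element of $\cO$. Choose $t_0$ such that $t_0|k^\perp|>1/\delta$ for all $k\notin\Z n$, and set
\[
\chi^T=\chi\frac{F_-^T}{F_-},\qquad g^T=f\,\chi^T\big(y+(T+t_0)u,v\big),\qquad h=\tau_{T+t_0}Jg^T .
\]
By the choice of $t_0$, $h$ is $T$-invisible. Since $f$ is clean, the law of $(y,v)$ under $h$ is $J(\chi^T\nu)$, so $\Pi_nh=F^T_-$. By the Riemann--Lebesgue lemma, $g^T\rightharpoonup f$ as $T\to\infty$. Hence $\tau_{-T}h\rightharpoonup\tau_{t_0}Jf\in\cO$.

For large $T$, Lemma \ref{transfer} therefore shows that the mean of $S^T_\#h$ is in $\cR$. It is in $\cR_m$ because $\bar F_+^T=m$. The maps $S^T$ preserve the measure and converge uniformly to $S$, so this mean tends to $J\Gamma_+$ in $L^1$. By domination it does so for $\|\cdot\|_*$ too. Letting $\delta\to0$ gives $D_m(\Gamma_+)=0$.

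In general, let $\tilde\nu\in\cR_m$ be the mean of a clean quiet element of $\cO$. Put
\[
\chi'(y,u)=\frac{\int\chi\,(\nu-\tilde\nu)_+dz}{\int(\nu-\tilde\nu)_+dz},\qquad\tilde\Gamma=\chi\min(\nu,\tilde\nu)+\chi'\,(\tilde\nu-\nu)_+,
\]
with $\chi'=1$ where the denominator vanishes. Since $\int(\nu-\tilde\nu)\,dz=0$, $\tilde\Gamma$ is a routing of $\tilde\nu$, and $\int|\tilde\Gamma-\Gamma|\,dy=|\tilde\nu-\nu|$. The kick does not change $z$, so
\[
D_m(\Gamma_+)\le\|\tilde\Gamma_+-\Gamma_+\|_*\le\|\tilde\nu-\nu\|_* .
\]
By Lemma \ref{cleaning}, such $\tilde\nu$ are dense in $\cR_m$.
\end{proof}

\subsection{Iteration}

\begin{Prop}\label{exchange}
If $\nu,\nu'\in\cP_2$ have the same $u$-marginal and the same $z$-marginal, then $D(\nu)=D(\nu')$.
\end{Prop}

\begin{proof}
\underline{Step one:} choice of the pulse. Let $\eta>0$, and define $L$ by \eqref{lift} with $n_2,\dots,n_d\perp n$. Apply Lemma \ref{regularization}(a) and take a convex combination with a small multiple of $Lw$. This gives a quiet $f_1\in\cO$ such that $f_1\ge cW$, $W_2(\nu,\bar f_1)<D(\nu)+\eta$, and $m_0=\pi_n\bar f_1$ is admissible. Let $\lambda$ be the $z$-marginal of $\bar f_1$. Choose $I=[-R,R]$ such that $2m_0(I^c)\int\cg z\cd^4d\lambda\le\eta^4$, and take the pulse given by Proposition \ref{pulse} for $(m_0,R,\eps)$.

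For small $\eps$, $f_1+L(m-m_0)$ is a quiet element of $\cO$. Its mean $\nu_1\in\cR_m$ has marginals $m$ and $\lambda$, and $W_2(\nu,\nu_1)<D(\nu)+\eta$. Starting from $\nu'$, transport $u$ optimally to $m$ and $z$ optimally to $\lambda$. This gives a coupling of $m$ and $\lambda$ within distance $W_2(\nu,\nu_1)$ of $\nu'$. Averaging it on the cells of a fine finite product partition and mixing it with a little of $m\otimes\lambda$, we get a coupling $\nu_1'=q'\,m\otimes\lambda$ with
\[
q'\asymp1,\qquad W_2(\nu',\nu_1')<D(\nu)+\eta .
\]
We also write $\nu_1=q\,m\otimes\lambda$, and identify couplings with their densities.

\underline{Step two:} a Markov operator. Let $(y,u)$ have law $F_-$ and let $u^+=u+a(y,u)$. By (P2), $\iota S$ is an involution that preserves $F_-$ and exchanges $u$ and $u^+$. So $P\phi(u)=\mathbb E[\phi(u^+)\,|\,u]$ is a self-adjoint Markov operator on $L^2(m)$. Its powers $P^{2j}$ converge strongly, in $L^2(m)$ and hence in $L^1(m)$, to the projection $P_\infty$ on $\ker(P^2-1)$.

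If $P^2\phi=\phi$ in $L^2(m)$, then $\|P\phi\|=\|\phi\|$, so $\phi(u)=P\phi(u^+)$ almost surely. For each $u_0\in I$, the map $(y,u)\mapsto(u,u^+)$ is a local diffeomorphism near some $(y_0,u_0)$. The last identity then holds almost everywhere on a rectangle, so $\phi$ is almost everywhere constant near $u_0$. Thus the range of $P_\infty$ consists of functions that are constant on $I$.

Let $P$ act on the variable $u$ of a coupling. Then $P_\infty q$ is a coupling, and for $u\in I$ it equals a function of $z$, necessarily at most $1/m(I)$. So in $L^1(m\otimes\lambda)$,
\[
\|P_\infty q-1\|=2\|(P_\infty q-1)_+\|\le4m(I^c),
\]
and likewise for $q'$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mixing}
\limsup_{j\to\infty}\|P^{2j}(q'-q)\|_*\le\Big(8m(I^c)\cdot2\int\cg z\cd^4d\lambda\Big)^{1/2}\le4\eta^2 .
\end{equation}

\underline{Step three:} mixing and unmixing. For any coupling $\phi$, the density $F_-(y,u)\phi(u,z)\lambda(z)$ is a routing of $\phi$ with outcome $P\phi$. If $\phi\asymp1$, then $F_-(y,u)\phi(u^+,z)\lambda(z)$ is a routing of $P\phi$ with outcome $\phi$. Lemma \ref{step} thus gives, for all $j$,
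\[
D_m(P^{2j}q)=0,\qquad D_m(q')\le D_m(P^{2j}q').
\]
By \eqref{mixing}, $D_m(q')\le4\eta^2$. Two measures with the same $u$-marginal satisfy $W_2^2\le2\|\cdot\|_*$: leave their common part in place and couple the rest at fixed $u$. Hence $D(\nu_1')\le3\eta$ and $D(\nu')\le D(\nu)+4\eta$. We let $\eta\to0$ and exchange $\nu$ and $\nu'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
By Proposition \ref{exchange}, $D$ is unchanged when a measure is replaced by the product of its marginals along an orthogonal basis of integer vectors. These operations commute with translations, so we describe them for a centred measure.

First use the canonical basis, to get independent coordinates $\xi_1,\dots,\xi_d$. Next use the basis in which $e_i,e_j$ are replaced by $e_i\pm e_j$, and then the canonical basis again. The coordinates $i$ and $j$ now have the laws of
\[
\tfrac12\big(\xi_i+\xi_j\pm(\xi_i'-\xi_j')\big),
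\]
where primes denote independent copies. Their variances have been averaged.

Repeat this cyclically over all pairs. The vector of variances undergoes cyclic orthogonal projections, so it converges to a constant vector. Each coordinate is a sum $\sum c_l\zeta_l$ of independent variables, each with one of the $d$ initial laws, where $\sum c_l^2=1$ and $\max|c_l|\to0$. By Lindeberg's theorem the measures converge to the isotropic Gaussian, possibly degenerate, with the same mean and variance as $\nu$. The second moment is constant, so the convergence holds for $W_2$. As $D$ is continuous, the theorem follows.
\end{proof}

\section{Coulomb explosions}\label{sec:expl}

\subsection{Statement and notation}
This section does not use the previous two, and some letters are reassigned.

\begin{Thm}\label{explosion}
Every $g\in\cP(\T^d\times\R^d)$ is a narrow limit of eventually quiet states $f_j$ such that $\cE(f_j)\to\infty$ and $\iint|v|^2f_j=o(\cE(f_j))$.
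\end{Thm}

By a diagonal argument, we may assume that $g$ has a bounded, compactly supported density. We can then choose, for each $N$, points $(x_i,\tilde v_i)_{i\le N}$ whose empirical measures tend to $g$, with $|\tilde v_i|\le C$ and $\dist(x_i,x_j)\ge N^{-1/d}/C$ for $i\ne j$.

We work with the equation $-\Delta U=\kappa(\rho-1)$, where $\kappa$ is small. Dividing velocities by $\sqrt\kappa$ and multiplying times by $\sqrt\kappa$ turns its solutions into solutions of \eqref{VP}. Accordingly we put $v_i=\sqrt\kappa\,\tilde v_i$.

Fix $\eps\in(0,1/4)$ and a smooth, radial, nonincreasing probability density $\gamma$ on $\R^d$ that is constant on $B_{1+\eps}$ and supported in $\bar B_{1+2\eps}$. Set
\[
s=d+\tfrac32,\qquad\alpha=\frac{(2\pi)^d(1-\eps)\kappa}N,\qquad b(t)=\alpha t^{1-d},\qquad|\phi|_{t,s}=\|\phi(t,t\,\cdot)\|_{C^s(\R^d)} .
\]
Let $\cF=\nabla\Delta^{-1}$ on $\R^d$. A mass $(1-\eps)/N$ distributed as $(tY)_\#\gamma$ creates in $\R^d$ the field $b(t)\cF[Y_\#\gamma](x/t)$. In this section, $o(1)$ refers to the limit $N\to\infty$, which is taken last.

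\subsection{One explosion in the whole space}

\begin{Lem}\label{model}
Let $\kappa,\delta\in(0,1)$. For large $N$ there are times $0<t_1<t_2$ and maps $Y^0_t,V_t^0:\bar B_2\to\R^d$, $t_1\le t\le t_2$, with the following properties, all bounds being independent of $N$.
\begin{enumerate}
\item[(i)] The maps are bounded in $C^\infty$, $Y^0_t$ is an embedding with uniformly Lipschitz inverse, and
\[
\partial_tV^0=b\,\cF[Y^0_\#\gamma]\circ Y^0,\qquad\partial_t(tY^0)=V^0+o(1)\quad\text{in }C^\infty .
\]
\item[(ii)] $\int_{t_1}^{t_2}b\le C$, $\int_{t_2}^1b\le\delta$, and $t_2=o(N^{-1/(d-1)})$.
\item[(iii)] $Y^0_{t_2}$ and $V^0_{t_2}$ are $\delta$-close to the identity in $C^{s+1}$.
\item[(iv)] $|V^0_{t_1}|\le2$ on $\bar B_2$, and $|V^0_{t_1}|\le\eps\sqrt\kappa$ on $B_1$.
\end{enumerate}
If $d=2$ then $V^0=Y^0$, and if $d\ge3$ then $t_2/t_1\le C$.
\end{Lem}

\begin{proof}
Denote the label by $\omega$, and let $\varrho=|\omega|$ and $M(\varrho)=\int_0^\varrho\gamma(r)r^{d-1}dr$. If $Y$ is radial and increasing, then $\cF[Y_\#\gamma]\circ Y$ is radial, of size $M|Y|^{1-d}$.

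\underline{The case $d=2$.} We use the radial solutions of the Newtonian aggregation equation, see \cite{BLL}. For $0\le\theta<1/\gamma(0)$, let
\[
Z_\theta(\omega)=\omega\sqrt{1-2\theta M(\varrho)/\varrho^2}.
\]
Since $\partial_\varrho|Z_\theta|^2=2\varrho(1-\theta\gamma)$, this is a smooth diffeomorphism, and $\partial_\theta Z=-\cF[Z_\#\gamma]\circ Z$. Define $\theta_1$ by $1-\theta_1\gamma(0)=\eps^2\kappa$, and take
\[
t_1=e^{-\theta_1/\alpha},\qquad t_2=N^{-2},\qquad Y^0_t=V^0_t=Z_{\alpha\log(1/t)} .
\]
All the claims follow, since $t\partial_tY^0=O(\alpha)$ and $\alpha\log(1/t_2)\to0$.

\underline{The case $d\ge3$.} Let $\mathsf R''=\frac{d-2}2\mathsf R^{1-d}$, $\mathsf R(0)=1$, $\mathsf R'(0)=0$, so that $\mathsf R'^2=1-\mathsf R^{2-d}$. Define $\beta(\varrho)$ by $\frac{d-2}2\varrho^d\beta^{2-d}=M$. Then $\beta$ is constant on $[0,1+\eps]$ and $0\le\varrho\beta'/\beta\le3$. Choose a smooth nondecreasing $t_0(\varrho)$ that vanishes on $[0,1]$ and satisfies $\mathsf R(\beta t_0)\ge4$ for $\varrho\ge1+\eps$. For $t\ge0$, set
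\[
X(t,\omega)=\omega\,\mathsf R(\theta)/\beta,\qquad\theta=\beta\,(t+t_0).
\]
By convexity $\theta\mathsf R'-\mathsf R\ge-1$, so
\[
\partial_\varrho|X|=\frac{\mathsf R}\beta+\varrho t_0'\mathsf R'+\frac{\varrho\beta'}{\beta^2}(\theta\mathsf R'-\mathsf R)\ge\frac1\beta .
\]
Thus $X(t)$ is an embedding. Since $\partial_t^2|X|=M|X|^{1-d}$, it solves $\partial_t^2X=\cF[X_\#\gamma]\circ X$. We have $|\partial_tX|\le\varrho$, and $\partial_tX(0)=0$ on $B_1$. As $\theta\to\infty$, the equation gives $\mathsf R'\to1$ and $\theta^j\mathsf R^{(j+1)}\to0$ for $j\ge1$. So $X/t$ and $\partial_tX$ tend to the identity in $C^\infty(\bar B_2)$. With $A$ a large constant, take
\[
t_1=\alpha^{1/(d-2)},\quad t_2=At_1,\quad tY^0_t=t_1X(t/t_1-1),\quad V^0=\partial_t(tY^0).\qedhere
\]
\end{proof}

\subsection{Making expanding clouds quiet}
Let $t_*=t_1$ if $d=2$, and $t_*=t_2$ if $d\ge3$. Let $\varpi$ be the uniform probability measure on the union of the balls $B(x_i,t_1/N)$. When we work on $\R^d$ we extend it periodically. By the separation of the $x_i$,
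\begin{equation}\label{balls}
\varpi(B(x,\ell))\le C(N^{-1}+\ell^d)\qquad\text{for all }x\text{ and }\ell>0 .
\end{equation}

For $y\in B(x_i,t_1/N)$, the \emph{cloud} with centre $y$ consists of the particles that at time $t_*$ are at
\[
\big(y+t_*(v_i+Y^0_{t_*}(\omega)),\ v_i+V^0_{t_*}(\omega)\big),\qquad\omega\in\bar B_2 .
\]
Given a Lipschitz field $E$, we write their trajectories as $(y+tY_t(\omega),V_t(\omega))$, leaving the dependence on $y$ implicit. Let $f_{\rm cl}(t)$ be their law when $(y,\omega)$ has law $\varpi\otimes\gamma$. It is a state, because $V^0_{t_*}$ is an embedding.

\begin{Lem}\label{corrector}
There are $L\ge16$ and $\delta_0>0$, depending only on $\eps$ and $\gamma$, with the following property. If $Y_L$ and $V_L$ are $\delta_0$-close to the identity in $C^{s+1}$ for all clouds, then there is a solution $h$ of the linear Vlasov equation with field $E$ such that $(1-\eps)f_{\rm cl}+h$ is a quiet state at time $L$, and
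\begin{equation}\label{hL}
0\le h(L)\le C_d\,\eps\,w,\qquad|\nabla h(L)|\le Cw .
\end{equation}
Suppose moreover that at some time $t\le L$ we have $\int_t^L|E|_{\tau,s+1}d\tau\le K$, $|Y_t|\le K$, and $V_t\circ Y_t^{-1}$ is $K$-Lipschitz, for all clouds. Then the density of $h$ satisfies
\begin{equation}\label{rhoh}
|\rho_h|_{t,s}\le C\Big(1+\frac{\lambda(t)}{Nt^d}\Big),\qquad\lambda(t):=t+t\int_t^L|E|_{\tau,s+1}\frac{d\tau}\tau ,
\end{equation}
where $C$ depends only on $g,\eps,\gamma$ and $K$.
\end{Lem}

The point of \eqref{rhoh} is that $\rho_h$ has the same regularity as the density of the clouds.

\begin{proof}
\underline{Step one:} definition of $h$. Let $G=\tau_{-L}f_{\rm cl}(L)$. Let $\zeta$ be smooth, radial, equal to $1$ on $B_1$ and supported in $B_2$. Define $c=\sum_{j\ge0}c_j$ by
\[
\hat c_j(k,\eta)=\zeta\Big(\frac k{2^{j+1}}\Big)\Big[\zeta\Big(\frac\eta{2^jL}\Big)-\zeta\Big(\frac{2\eta}{2^jL}\Big)\Big]\hat G(k,\eta).
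\]
Then $\hat c(0,0)=0$, and $\hat c=\hat G$ when $k\neq0$ and $|\eta|\ge L|k|$. We set
\[
h(L)=\eps\frac w{\int w}-(1-\eps)\tau_Lc .
\]
Then $(1-\eps)f_{\rm cl}(L)+h(L)$ has mass one and satisfies the quietness condition.

\underline{Step two:} pointwise bounds. Let $\Sigma_y\subset\R^{2d}$ be the image under $\tau_{-L}$ of the particles of the cloud with centre $y$ and labels in $\supp\gamma$, taken at time $L$. We claim that for all $l$ and $q$,
\begin{equation}\label{cj}
|\nabla^lc_j|\le C(2^jL)^{l-s}\Theta_j,\qquad\Theta_j:=\int_{\R^d}2^{jd}\big\cg2^j\dist(\cdot,\Sigma_y)\big\cd^{-q}d\varpi(y),
\end{equation}
with $C$ independent of $L$. By linearity, consider one cloud, with $y=0$. If $\delta_0L$ is small, it is a measure $\delta(x-\psi(v))\nu(v)$ with $\|\psi\|_{C^{s+1}(\R^d)}\le1$ and $\|\nu\|_{C^s}\le C$. Its contribution to $c_j$ is
\[
\int2^{jd}\Phi\big(2^j(x-\psi(v'))\big)\,(2^jL)^d\Psi\big(2^jL(v-v')\big)\nu(v')dv',
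\]
where $\Phi,\Psi$ are Schwartz, $\supp\hat\Phi\subset B_4$, and $\hat\Psi=0$ on $B_{1/2}$. With $\xi=2^j(x-\psi(v))$ and $e_j=(2^jL)^{-1}$, this equals $2^{jd}I(e_j)$, where
\[
I(e)=\int\Phi\Big(\xi+\frac1L\int_0^1\nabla\psi(v-\theta ez)z\,d\theta\Big)\Psi(z)\,\nu(v-ez)\,dz .
\]
By the rapid decay of $\Phi$ and $\Psi$,
\[
\|I\|_{C^s([0,e_j])}\le C\cg\xi\cd^{-q}\big\cg\dist(v,\supp\nu)/e_j\big\cd^{-q}.
\]
Each derivative of $I$ at $e=0$ of order less than $s$ is a combination of integrals
\[
\int(\partial^\beta\Phi)\big(\xi+L^{-1}\nabla\psi(v)z\big)\,z^{\beta'}\,\Psi(z)\,dz .
\]
These vanish, because the function multiplying $\Psi$ has its spectrum in $\bar B_{4/L}$. Taylor's formula gives \eqref{cj} for $l=0$. For $l\ge1$, we differentiate the kernels and argue in the same way.

For $q$ large, $\Theta_j\le C2^{jd}w$. As $s>d+1$, it follows that $|c|\le CL^{-s}w$ and $|\nabla c|\le Cw$. We fix $L$ so large that $|c|\le\eps w/\int w$. This proves \eqref{hL}.

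\underline{Step three:} the flow. Let $(X,V)(\tau)$ be the characteristic issued from $(t\xi,v)$ at time $t$. Then
\[
\frac{X(\tau)}\tau=\frac t\tau\xi+\Big(1-\frac t\tau\Big)v+\int_t^\tau\Big(1-\frac{\tau'}\tau\Big)E\Big(\tau',\tau'\frac{X(\tau')}{\tau'}\Big)d\tau' .
\]
Let $\mathsf n(\tau)$ be the supremum of the $\xi$-derivatives of $X(\tau)/\tau$ of orders $1$ to $d+2$. Gronwall's lemma and induction on the order give $\mathsf n\le C$. Then $\mathsf n(\tau)\le t/\tau+C\int_t^\tau|E|_{\tau',s+1}\mathsf n\,d\tau'$, and a second use of Gronwall's lemma bounds the last integral by $C\lambda(t)$. Hence
\begin{equation}\label{flowxi}
|\nabla_\xi^l(X,V)(L)|\le C\lambda(t)\le C,\qquad1\le l\le d+2 .
\end{equation}
Next, since $\tau|\nabla E(\tau)|\le|E|_{\tau,s+1}$, Gronwall's lemma backward in time shows that two characteristics at distance $\ell$ at time $L$ satisfy
\[
|X(t)-X'(t)|+t|V(t)-V'(t)|\le C\ell .
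\]

Fix $x$, and consider the set of $(y,v)$ such that the characteristic issued from $(x,v)$ at time $t$ ends within $\ell$ of $\tau_L\Sigma_y$. By the last inequality and the assumptions on $Y_t,V_t$, we have $|x-y|\le C(t+\ell)$, and for each $y$ the velocity lies in a ball of radius $C\ell/t$. Also $|v|\le C(1+\ell)$. By \eqref{balls}, the $\varpi\otimes dv$ measure of this set is at most
\[
C\big(N^{-1}+(t+\ell)^d\big)\min(\ell/t,1+\ell)^d\le C\Big(1+\frac1{Nt^d}\Big)\ell^d(1+\ell)^d .
\]
Summing over dyadic $\ell\ge2^{-j}$, with $q>2d$, gives
\[
\int\Theta_j\big(\tau_{-L}(X,V)(L)\big)dv\le C\Big(1+\frac1{Nt^d}\Big).
\]

\underline{Step four:} conclusion. Let $\rho_j(\xi)=\int c_j(\tau_{-L}(X,V)(L))dv$. By \eqref{cj}, \eqref{flowxi} and the last bound,
\[
|\nabla_\xi^l\rho_j|\le C\lambda(t)\Big(1+\frac1{Nt^d}\Big)2^{j(l-s)},\qquad1\le l\le d+2 .
\]
Since $d+1<s<d+2$, the usual splitting of the sum bounds $\nabla\sum_j\rho_j$ in $C^{s-1}$ by $C\lambda(t)(1+N^{-1}t^{-d})$. Finally, $\rho_h$ is bounded by \eqref{hL}, and the contribution of $\eps w/\int w$ is bounded in $C^{d+2}$ by \eqref{flowxi}. This proves \eqref{rhoh}.
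\end{proof}

\subsection{Proof of Theorem \ref{explosion}}
For $t_1\le t\le t_2$, let $E^0(t)$ be the field created on $\T^d$ by the $N$ masses $(1-\eps)/N$ distributed as $(x_i+tv_i+tY^0_t)_\#\gamma$, with a neutralizing background. By Lemma \ref{model}(ii), $b\to\infty$ uniformly on $[t_1,t_2]$, and $t_2$ is much smaller than the distances between the $x_i$. Near $x_i$, the other masses and the smooth part of the periodic Green function create a field $O(\kappa)$ with constant divergence. Hence $|E^0|_{t,s+1}\le Cb(t)$ and, uniformly in $i$ and $t$,
\begin{equation}\label{E0}
E^0\big(t,x_i+t(v_i+\xi)\big)=b(t)\big(\cF[Y^0_\#\gamma](\xi)+o(1)\big)\quad\text{in }C^\infty_{\rm loc}.
\end{equation}

Let $s'=s$ if $d=2$, and $s'=1/2$ if $d\ge3$. Let $\mathcal K$ be the set of fields $E$ on $[t_1,L]\times\T^d$, continuous except for a possible jump at $t_2$, such that
\begin{align}
|E-E^0|_{t,s'+1}&\le\eta(t)b(t)&&\text{for }t_1\le t\le t_2,\label{early}\\
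|E|_{t,s+1}&\le B\,(\kappa+b(t))&&\text{for }t_2<t\le L,\label{late}
\end{align}
where $\eta(t)=\eta_0\exp\big(\Lambda|\int_{t_*}^tb|\big)$. This set is nonempty, convex, and closed for uniform convergence. The parameters are chosen in the following order: $B$ large, $\kappa$ and $\delta$ small, $\Lambda$ large, $\eta_0$ small, $N$ large. In particular $\sup\eta$ is as small as we like.

For $E\in\mathcal K$, let $E'$ be the field of $(1-\eps)f_{\rm cl}+h$. We show that $E'$ is well defined and belongs to $\mathcal K$. We use the interior Schauder estimate: the field $\mathsf F$ of a density $\varrho$ satisfies
\begin{equation}\label{Schauder}
|\mathsf F|_{t,s+1}\le C\big(\|\mathsf F(t)\|_\infty+\kappa t|\varrho|_{t,s}\big),
\end{equation}
and similarly with $s'$.

\underline{Step one:} the clouds before $t_2$. For a cloud with centre near $x_i$, let $\Delta Y=Y-v_i-Y^0$ and $\Delta V=V-v_i-V^0$. Both vanish at $t_*$. Let $\|\cdot\|$ be the $C^{s'+1}$ norm. By Lemma \ref{model}(i), \eqref{E0} and \eqref{early}, as long as $\|\Delta Y\|\le1$,
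\[
\|\partial_t\Delta V\|\le Cb\,\big(\|\Delta Y\|+\eta+o(1)\big),\qquad\partial_t(t\Delta Y)=\Delta V+o(1).
\]
We have $|t-t_*|\le Ct$, $\int_{t_1}^{t_2} b\le C$ and $|\int_{t_*}^t\eta b|\le\eta(t)/\Lambda$. So Gronwall's lemma gives
\begin{equation}\label{deviation}
\|\Delta Y_t\|+\|\Delta V_t\|\le C\eta(t)/\Lambda+o(1),\qquad t_1\le t\le t_2,
\end{equation}
with $C$ independent of $\Lambda$ and $\eta_0$. In particular, $Y_{t_2}$ and $V_{t_2}$ are $(2\delta+C\sqrt\kappa)$-close to the identity in $C^{s+1}$. For $d\ge3$ this holds directly, because $t_*=t_2$.

\underline{Step two:} after $t_2$. We have
\[
V_t=V_{t_2}+\int_{t_2}^tE(\tau,y+\tau Y_\tau)d\tau,\qquad tY_t=t_2Y_{t_2}+\int_{t_2}^tV_\tau\,d\tau,
\]
and $\int_{t_2}^L|E|_{\tau,s+1}d\tau\le B(\kappa L+2\delta)$. So if $\kappa$ and $\delta$ are small, $Y_t$ and $V_t$ stay $\delta_0$-close to the identity in $C^{s+1}$ on $[t_2,L]$. Lemma \ref{corrector} applies, with $K=3$ on this interval.

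The density of a cloud is a multiple of $t^{-d}(Y_\#\gamma)((x-y)/t)$, where $Y_\#\gamma$ is bounded in $C^s$ and supported in $B_3$. By \eqref{balls}, \eqref{hL} and \eqref{rhoh}, the total density and its field satisfy
\[
|\rho|_{t,s}\le C(1+N^{-1}t^{-d}),\qquad\|E'(t)\|_\infty\le C\kappa(1+N^{-1}t^{1-d}),
\]
where $C$ depends only on $g,\eps,\gamma$. By \eqref{Schauder}, $E'$ satisfies \eqref{late} if $B$ was chosen large enough.

\underline{Step three:} the field before $t_2$. Since $Y^0$ and $\gamma$ are smooth,
\[
\|(Y^0+\phi)_\#\gamma-Y^0_\#\gamma\|_{C^{s'}}\le C\|\phi\|_{C^{s'+1}}
\]
for small $\phi$. By \eqref{deviation}, the density of $(1-\eps)f_{\rm cl}$ therefore differs from the one that defines $E^0$ by at most $N^{-1}t^{-d}(C\eta/\Lambda+o(1))$ for $|\cdot|_{t,s'}$. The difference is supported in the balls $B(x_i,Ct)$. By \eqref{Schauder}, its field is at most $b\,(C\eta/\Lambda+o(1))$ for $|\cdot|_{t,s'+1}$.

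The field of $h$ is $o(b)$ in the same norm. Indeed, it is uniformly bounded, because $\rho_h$ is. If $d=2$, we use \eqref{rhoh}, in which $\lambda(t)\le C(t\log(L/t)+\alpha)=o(1)$. If $d\ge3$, we have $|\rho_h|_{t,s'}\le C$ by \eqref{hL} and the case $l=1$ of \eqref{flowxi}, whose proof uses only one derivative of $E$.

Altogether $|E'-E^0|_{t,s'+1}\le b\,(C\eta/\Lambda+o(1))$. So $E'$ satisfies \eqref{early} if $\Lambda=2C$ and $N$ is large.

\underline{Step four:} the fixed point. Fix $N$. The solutions $(1-\eps)f_{\rm cl}+h$ are bounded by a fixed multiple of $w$, so the fields $E'$ are equicontinuous, as in Lemma \ref{continuity}. The map $E\mapsto E'$ is continuous: uniform convergence in $\mathcal K$ implies convergence of the flows, and $c$ is the image of $G$ under a fixed Fourier multiplier. By Schauder's theorem there is a fixed point. The corresponding $f=(1-\eps)f_{\rm cl}+h$ is a solution on $[t_1,L]$, and it is quiet at time $L$.

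Take $\eta_0$ so small and $N$ so large that \eqref{deviation} is at most $\eps\sqrt\kappa$. By Lemma \ref{model}(iv), at time $t_1$ all of $f$, except for a mass $C_d\eps$, lies within $o(1)$ of the $x_i$ in position and within $2\eps\sqrt\kappa$ of the corresponding $v_i$ in velocity, with equal weights. For small $\kappa$, the kinetic energy of $f_{\rm cl}(t_1)$ is at most $C_d\eps$. So is that of $h(t_1)$. Indeed, $h(t_2)\le C_d\eps w$, and on $[t_1,t_2]$ the change of velocity is bounded independently of $N$, with average over $h$ at most $Ct_2\sup_t\|E\|_{L^1}=o(1)$. At time $L$, on the other hand, $V_L$ is close to the identity, so the kinetic energy is at least $c_d>0$.

Undoing the scaling, we obtain an eventually quiet state for \eqref{VP}. Its bounded Lipschitz distance to $g$ is at most $C_d\eps$, its energy is at least $c_d/\kappa$, and its kinetic energy is at most $C_d\eps/\kappa$. It remains to let $\eps\to0$, with $\kappa\le\eps$. \qed

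\section{Consequences}\label{sec:cons}

\subsection{Reversing time}
Let $\check f(x,v)=f(-x,v)$.

\begin{Prop}\label{launch}
Let $\cV$ be an open set of states that contains an eventually quiet state $f_*$. Let $\mu\in\cP_2$ satisfy $\int v\,d\mu=\iint vf_*$ and $\int|v|^2d\mu=\cE(f_*)$, and let $k\ge1$. There is a smooth solution $f$ on some interval $[0,T]$, $T\ge1$, with Schwartz datum $f_0$, such that $\check f(T)\in\cV$, $\cg f_0,1\cd\equiv1$, $W_2(\bar f_0,\mu)\le1/k$, and
\begin{equation}\label{final}
\|\cg f_0,\varphi\cd-\cg\bar f_0,\varphi\cd\|_{W^{k,\infty}}\le\frac1k\sup_v\frac{|\nabla\varphi(v)|}{\cg v\cd}\qquad\text{for all }\varphi\in C^1 .
\end{equation}
\end{Prop}

\begin{proof}
Let $\cO$ be the forward orbit of $\cV$. By the conservation laws, $\cR$ contains a measure with the same mean and second moment as $\mu$. By Theorem \ref{level}, $D(\mu)=0$. Lemma \ref{regularization}(a) then gives a regular quiet state $q=\sum_lq_l(v)e^{il\cdot x}\in\cO$ with $W_2(\bar q,\mu)\le1/k$. So there is a solution $\tilde f$ with $\tilde f(0)\in\cV$ and $\tilde f(T_0+t)=\tau_tq$ for $t\ge0$. We have
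\[
\cg\tau_tq,\varphi\cd-\cg\bar q,\varphi\cd=\sum_{l\ne0}e^{il\cdot x}\int q_l(v)\big(\varphi(v)-\varphi(0)\big)e^{-itl\cdot v}dv .
\]
The sum is finite, so one integration by parts bounds it in $W^{k,\infty}$ by $Ct^{-1}\sup|\nabla\varphi|/\cg v\cd$. We take $T$ large and $f(t,x,v)=\tilde f(T-t,-x,v)$.
\end{proof}

We apply this proposition with $\cV=\cV_k$ and $\mu=\mu_k$ depending on $k$. By \eqref{final}, we obtain a perturbation of $\mu$ if $\mu_k\to\mu$ narrowly, and an energy preserving one if $\mu_k\to\mu$ for $W_2$.

We also use two symmetries of \eqref{VP}, both of which preserve quietness. The first is the Galilean boost. The second is
\begin{equation}\label{scaling}
f\mapsto M^df(t,Mx,Mv),\qquad M\in\N^*,
\end{equation}
which divides the kinetic and electric energies by $M^2$.

\subsection{Proof of Theorem \ref{ThmA}}
Apply Theorem \ref{explosion} to $\check g$. Let $\cV_k$ be the set of states at bounded Lipschitz distance less than $1/k$ from $f_k$. The energy $\cE_k$ and the momentum $\mathsf p_k$ of $f_k$ satisfy $\cE_k\to\infty$ and $|\mathsf p_k|^2=o(\cE_k)$.

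Choose $\mu_k'\to\mu$ narrowly, with second moments $o(\cE_k)$. If $\theta_k\to0$ slowly enough, there is a Gaussian $\mu_k''$ such that $\mu_k=(1-\theta_k)\mu'_k+\theta_k\mu_k''$ has mean $\mathsf p_k$ and second moment $\cE_k$. Indeed, $\mu_k''$ must have a second moment equivalent to $\cE_k/\theta_k$ and a squared mean $o(\cE_k)/\theta_k^2$. Since $\mu_k\to\mu$ narrowly, Proposition \ref{launch} concludes. \qed

\subsection{Proof of Theorem \ref{ThmB} and Corollary \ref{CorC}}
The quantity $\iint|v-\bar v|^2f^k+\|\nabla U_k\|^2_{L^2}$ is conserved, and it tends to $\sigma^2$ as $k\to\infty$. Together with the conservation of momentum, this gives the upper bound in (a) and the necessity in (c). If $\sigma=0$, the other claims hold for homogeneous solutions. So assume $\sigma>0$. Any sequence of means and variances tending to $\bar v$ and $\sigma^2$ is then realized by affine images $\mu_k$ of $\mu$ that tend to $\mu$ for $W_2$.

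\underline{Proof of (a).} Take the states of Theorem \ref{explosion}, for any $g$. Apply \eqref{scaling} with integers $M_k$ such that $\cE_k/M_k^2\to\sigma^2$, and then boost by $\bar v$. We get eventually quiet states with $\iint|v-\bar v|^2f_k\to0$ and $\|E\|_{L^2}\to\sigma$. As $\|E\|_{L^2}$ is continuous for $\rightharpoonup$, Proposition \ref{launch} applies to small neighbourhoods of them.

\underline{Proof of (c).} Homogeneous states are quiet. We apply Proposition \ref{launch} to homogeneous states $\nu_k$ that tend to $\nu$ for $W_2$, with
\[
\cV_k=\{f:W_2(f,dx\otimes\nu_k)+\|E\|_\infty<1/k\}.
\]

\underline{Proof of (b).} Fix an even Schwartz probability density $\phi$ on $\R^d$ with $\supp\hat\phi\subset B_1$, and let $\phi_V=V^{-d}\phi(\cdot/V)$. For $V\ge V_0\ge1$, let
\[
q=\tfrac12(1+\cos x_1)\phi_{V_0}(v)+\tfrac12\phi_V(v).
\]
The state $\tau_{1/V_0}q$ is quiet. Solve \eqref{VP} backward from it, starting at time $1/V_0$. As long as velocities have changed by less than $1$, $\rho$ and $E$ are bounded by a constant that depends only on $\phi$. So for large $V_0$ the solution exists on $[0,1/V_0]$, and its trajectories are within $CV_0^{-2}$ of the free ones. Hence
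\[
\big|\hat\rho(t,e_1)-\tfrac14\hat\phi(V_0te_1)\big|\le CV_0^{-2}.
\]
We can thus fix $V_0$ and $t_0\in(0,1/V_0]$, depending only on $d$, such that $|\hat\rho(t,e_1)|>1/8$ on $[0,t_0]$ for all $V\ge V_0$.

As $V$ varies, the variance of $\bar q$ takes all values in a half-line $[\sigma_0^2,\infty)$. Let $M=\lceil\sigma_0/\sigma\rceil$, and choose $V$ so that this variance is $M^2\sigma^2$. Apply \eqref{scaling} and boost by $\bar v$. We get an eventually quiet state with the momentum and energy of $\mu$. It belongs to the set $\cV$ of states whose solution exists on $[0,t_0]$ and satisfies $|\hat\rho(t,Me_1)|>1/8$ there. This set is open by Lemma \ref{continuity}. Since $\|U\|_{L^1}\ge M^{-2}|\hat\rho(Me_1)|$, the solutions given by Proposition \ref{launch} satisfy
\[
\|U_k\|_{L^1([T_k-1,T_k]\times\T^d)}\ge\frac{t_0}{8M^2}\ge c\min(\sigma^2,1).
\]

Finally, every $\mu\in\cP(\R^d)$ is a narrow limit of measures $\mu_k\in\cP_2$ with variance at least $1$. Applying the last construction to $\mu_k$ proves Corollary \ref{CorC}. \qed

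\begin{thebibliography}{99}

\bibitem{Arn} V. I. Arnold, \emph{Instability of dynamical systems with several degrees of freedom}, Soviet Math. Dokl. 5 (1964), 581--585.

\bibitem{Bar} A. Baradat, \emph{Nonlinear instability in Vlasov type equations around rough velocity profiles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 489--547.

\bibitem{BEH} A. Baradat, L. Ertzbischoff, D. Han-Kwan, \emph{Multiphasic formulation of Vlasov equations and applications}, arXiv:2609.12659 (2026).

\bibitem{BD} C. Bardos, P. Degond, \emph{Global existence for the Vlasov--Poisson equation in 3 space variables with small initial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 101--118.

\bibitem{BMM} J. Bedrossian, N. Masmoudi, C. Mouhot, \emph{Landau damping: paraproducts and Gevrey regularity}, Ann. PDE 2 (2016), Art. 4; arXiv:1311.2870.

\bibitem{BCP} J. Ben-Artzi, S. Calogero, S. Pankavich, \emph{Arbitrarily large solutions of the Vlasov--Poisson system}, SIAM J. Math. Anal. 50 (2018); arXiv:1708.02307.

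\bibitem{BLL} A. L. Bertozzi, T. Laurent, F. L\'eger, \emph{Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions}, Math. Models Methods Appl. Sci. 22 (2012), 1140005.

\bibitem{CM} E. Caglioti, C. Maffei, \emph{Time asymptotics for solutions of Vlasov--Poisson equation in a circle}, J. Stat. Phys. 92 (1998), 301--323.

\bibitem{GS} Y. Guo, W. A. Strauss, \emph{Nonlinear instability of double-humped equilibria}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995), 339--352.

\bibitem{HKH} D. Han-Kwan, M. Hauray, \emph{Stability issues in the quasineutral limit of the one-dimensional Vlasov--Poisson equation}, Comm. Math. Phys. 334 (2015), 1101--1152.

\bibitem{HKN} D. Han-Kwan, T. T. Nguyen, \emph{Nonlinear instability of Vlasov--Maxwell systems in the classical and quasineutral limits}, SIAM J. Math. Anal. 48 (2016), 3444--3466.

\bibitem{Hau} M. Hauray, \emph{Mean field limit for the one dimensional Vlasov--Poisson equation}, S\'eminaire Laurent Schwartz, EDP et applications (2012--2013).

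\bibitem{IJ} M. Iacobelli, J. Junn\'e, \emph{Stability estimates for the Vlasov--Poisson system in $p$-kinetic Wasserstein distances}, Bull. Lond. Math. Soc. 56 (2024); arXiv:2212.09293.

\bibitem{Loe} G. Loeper, \emph{Uniqueness of the solution to the Vlasov--Poisson system with bounded density}, J. Math. Pures Appl. 86 (2006), 68--79.

\bibitem{MV} C. Mouhot, C. Villani, \emph{On Landau damping}, Acta Math. 207 (2011), 29--201.

\bibitem{Pen} O. Penrose, \emph{Electrostatic instabilities of a uniform non-Maxwellian plasma}, Phys. Fluids 3 (1960), 258--265.

\bibitem{Tan} H. Tanaka, \emph{An inequality for a functional of probability distributions and its application to Kac's one-dimensional model of a Maxwellian gas}, Z. Wahrsch. Verw. Gebiete 27 (1973), 47--52.

\end{thebibliography}

\end{document}
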